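# Derived equivalences of cluster-tilted algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that derived equivalent cluster-tilted algebras come from the same cluster category, and that the conjugacy class of one canonical autoequivalence of the Ginzburg dg algebra is a complete derived invariant. We use this invariant to settle type $D$, which finishes the derived equivalence classification of the representation-finite cluster-tilted algebras. The main tool is a lifting theorem for tilting complexes over 2-Calabi–Yau tilted algebras.

## 1. Introduction

Since the work of Happel and Rickard, a basic question about any class of finite dimensional algebras has been which of its members share a derived category. For the cluster-tilted algebras of Buan, Marsh and Reiten [BMR] the question is delicate, because mutation preserves the cluster category but often changes the derived category.

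The answer is known in type $A$ [BV] and in type $\widetilde A$ [Ba], where the algebras are gentle. Arnesen and Grimeland [AG] determined the Auslander–Reiten components of the perfect complexes in type $\widetilde A$, and Bastian's parameters can be read off from their shapes. Gentle algebras now have a geometric model [OPS] and a complete derived invariant [APS].

Outside the gentle case much less is known. Bastian, Holm and Ladkani classified type $E$ with the help of a computer [BHL1]. In type $D_n$ they reduced every algebra to a standard form [BHL2], but their numerical invariants separate the forms only for $n\le 14$. For arbitrary type it was, to our knowledge, not even known whether derived equivalent cluster-tilted algebras have the same cluster category.

In this paper we prove that they do, give a complete derived invariant in all types, and use it to settle type $D$. The invariant is the twist by the kernel of the map from the Ginzburg dg algebra onto the cluster-tilted algebra. In type $D$ it gives a braid, and we distinguish these braids through their closures.

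Several ideas come from earlier work. Our twist is modelled on the noncommutative twist of Donovan and Wemyss [DW], and our lifting argument on Rickard's [Ri]. August [Au] determined the derived equivalence classes of contraction algebras, which is a symmetric case of Theorem 1. The first case of Lemma 8 is a form of Ladkani's criterion for good mutations [La]. The braids of Section 6 resemble those attached to positroids [GL].

Section 2 states the results and Section 3 collects the facts we quote. Section 4 introduces the twist, and Section 5 proves the general theorems. Sections 6 and 7 treat type $D$, and Section 8 gives an example.

## 2. Main results

Let $k$ be an algebraically closed field. Let $\mathcal C$ be an algebraic, Hom-finite, Krull–Schmidt, 2-Calabi–Yau triangulated category with a basic cluster-tilting object $T$, and put $B=\operatorname{End}_{\mathcal C}(T)$. The algebra $B$ is *cluster-tilted* if $\mathcal C$ is the cluster category of a connected acyclic quiver. An algebra has *Gorenstein dimension at most one* if its self-injective dimension is at most one on both sides.

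**Theorem 1.** *Let $E$ be a basic algebra derived equivalent to $B$. Then $E\cong\operatorname{End}_{\mathcal C}(T')$ for a cluster-tilting object $T'$ of the same category $\mathcal C$ if and only if $E$ has Gorenstein dimension at most one.*

**Corollary 2.** *Derived equivalent cluster-tilted algebras have mutation equivalent quivers and equivalent cluster categories.*

For a cluster-tilted algebra $B$, let $\Gamma_B$ be its Ginzburg dg algebra and $J_B$ the kernel of $\Gamma_B\to B$. We will see that $\mathsf J_B=-\otimes^{\mathbf L}J_B$ is an autoequivalence of $\operatorname{per}\Gamma_B$. We call it the *canonical twist*.

**Theorem 3.** *Two cluster-tilted algebras $B$ and $B'$ are derived equivalent if and only if there is a derived Morita equivalence $F\colon\operatorname{per}\Gamma_{B'}\to\operatorname{per}\Gamma_B$ with $F\mathsf J_{B'}\cong\mathsf J_BF$.*

The cluster-tilted algebras of type $D_n$ come from tagged triangulations of a once-punctured $n$-gon [Sc]. They fall into types I–IV. In type IV there are $m\ge3$ arcs at the puncture, the *radii*, which cut the polygon into $m$ *sectors*.

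A sector is *plain* if it is a single triangle with a boundary edge. Otherwise it is *spiked*. The third side of its triangle at the puncture is then an arc, the *spike*, at which a quiver of type $A$ is attached. To a spiked sector we assign a triple: the distance to the next spiked sector, the number $s$ of arrows of the attached quiver on no 3-cycle, and the number $t$ of its 3-cycles.

By [BHL2, Theorem 2.3], every cluster-tilted algebra of type $D_n$ is derived equivalent to one of the following *standard forms*:

- (a) the path algebra of $D_n$;
- (b), (c) one algebra of type II, respectively III, for each $s,t\ge 0$ with $n=4+s+2t$;
- (d1) for odd $n$, the algebra with $n$ plain sectors;
- (d2) the algebra with triples $(1,s,t),(1,0,0),\dots,(1,0,0)$, where there are $b\ge3$ triples and $n=2b+s+2t$;
- (d3) the algebra with $b\ge0$ triples $(1,0,0)$ followed by $(3,s_1,t_1),\dots,(3,s_r,t_r)$, where $r\geq 1$, the sequence $(s_i,t_i)$ is taken up to rotation, and $n=4r+2b+\sum(s_i+2t_i)>4$.

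The same theorem shows that the forms outside (d3) are pairwise inequivalent.

**Theorem 4.** *Distinct standard forms of type $D_n$ are never derived equivalent.*

Together with Corollary 2, [BV] and [BHL1], this classifies all representation-finite cluster-tilted algebras up to derived equivalence.

## 3. Background

Modules are right modules, $D$ is the $k$-dual, and tensor products are derived. We often write $MJ$ for $M\otimes J$. An arrow $i\to j$ corresponds to $\operatorname{Ext}^1(S_i,S_j)\ne0$.

### 3.1. Cluster-tilting objects

We have $\mathcal C=\operatorname{add}T*\operatorname{add}T[1]$, and $B$ has Gorenstein dimension at most one [KR]. Hence $DB$ is an invertible complex of bimodules, and $\nu=-\otimes DB$ is the Serre functor of $\operatorname{per}B$. A rigid object of $\mathcal C$ with as many non-isomorphic indecomposable summands as $T$ is cluster-tilting [AIR, Section 4].

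In the cluster category of an acyclic quiver $Q$, every cluster-tilting object $T$ is reached from $kQ$ by mutations [BMRRT]. The same mutations of $(Q,0)$ give a quiver with potential, whose Ginzburg algebra is the truncation $\tau_{\le0}$ of the dg endomorphism algebra of $T$ [Am, KY]. Mutating back to an acyclic quiver shows that the quiver of $B$ determines this potential up to right equivalence [DWZ]. So $\Gamma_B$ depends only on $B$.

### 3.2. Spherical twists

Let $\Gamma$ be the Ginzburg algebra of a cluster-tilted algebra. A silting object $M$ of $\operatorname{per}\Gamma$ determines a t-structure on the finite dimensional derived category, with aisle $\mathcal U$ and heart $\operatorname{mod}\operatorname{End}(M)$. For a simple object $S$ of the heart, let $w_S$ be the spherical twist sending $X$ to the fibre of $X\to D\mathbf R\mathrm{Hom}(X,S)\otimes S$. We use the following facts [KY, KQ].

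- The left mutation of $M$ at $S$ has aisle $\mathcal U'=\{X\in\mathcal U:\operatorname{Hom}(X,S)=0\}$.
- Its simples are $S[1]$, the objects $w_S(X)$ for the simples $X$ with $\operatorname{Ext}^1(X,S)\neq0$, and the remaining old simples.
- The aisle $w_S^{-1}\mathcal U'$ is the extension closure of $\mathcal U$ and $S[-1]$.

In Dynkin type all silting objects are connected by mutations [AMY]. The twists in the simples of any heart generate the same group $G$. Two silting objects with the same image in the cluster category differ by an element of $G$ [KQ]. For a heart with Dynkin quiver, the twists identify $G$ with the Artin group [QW].

### 3.3. Braids

Place points $1,\dots,n$ on a circle in a disc. Let $a_{uv}\in\mathrm{Br}_n$ be the half twist along the chord $uv$, and put $\sigma_j=a_{j,j+1}$ for $j\in\mathbb Z/n$. In a product, the right factor acts first. Then $\rho=\sigma_1\cdots\sigma_{n-1}$ is the rotation by one step, and
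$$\rho\sigma_j\rho^{-1}=\sigma_{j+1},\qquad a_{j,j+2}=\sigma_j\sigma_{j+1}\sigma_j^{-1}.$$
For $v_1<\dots<v_l$, the braid $a_{v_1v_2}\cdots a_{v_{l-1}v_l}$ rotates the polygon with these vertices by one step [BKL].

We also use the theorem of Birman and Menasco [BM]. Two 3-braids whose closures are the same oriented link are conjugate, unless each is conjugate to a braid of the form $\sigma_1^a\sigma_2^b\sigma_1^c\sigma_2^{\pm1}$.

## 4. The canonical twist

We return to a general pair $(\mathcal C,T)$. Let $A$ be the dg endomorphism algebra of $T$, so that $\mathcal C=\operatorname{per}A$. Put
$$\Gamma=\tau_{\le0}A,\qquad J=\tau_{<0}\Gamma,$$
so that $\Gamma/J=B$. Note that $H^1A=0$ and that $H^2A\cong DB$ as bimodules.

Let $q=-\otimes_\Gamma A$ and $i^*=-\otimes_\Gamma B$, and let $i_*$ be restriction along $\Gamma\to B$. An object is *two-term* if it lies in $\operatorname{add}\Gamma*\operatorname{add}\Gamma[1]$.

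**Lemma 5.**

(a) *The functors $q$ and $\tau_{\le0}$ give inverse bijections between the isomorphism classes of two-term objects and of objects of $\mathcal C$. The object $J[-1]$ is two-term and corresponds to $T[-1]$. Moreover $qB=0$.*

(b) *As bimodules, $\mathbf R\mathrm{Hom}_\Gamma(B,\Gamma)\cong DB[-3]$ and $\mathbf R\mathrm{Hom}_\Gamma(J,B)\cong DB[-2]$.*

(c) *The bimodule $J$ is invertible.*

*Proof.* (a) Take a triangle $T_1\to T_0\to Z$ with $T_0,T_1\in\operatorname{add}T$. Since $H^1T_1=0$, applying $\tau_{\le0}$ gives a triangle again. This proves the bijection. Now $J[-1]=\tau_{\le0}(A[-1])$, so $qJ\to A$ is invertible and $qB=0$.

(b) By (a), $\mathbf R\mathrm{Hom}_\Gamma(J,A)\cong A$. Since $J$ lies in degrees $\le-1$ and $\tau_{>0}A$ in degrees $\ge2$, the map $\mathbf R\mathrm{Hom}_\Gamma(J,\Gamma)\to A$ is bijective on cohomology in degrees $\le2$. Its source has no higher cohomology, because $J[-1]$ is two-term. Thus
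$$\mathbf R\mathrm{Hom}_\Gamma(J,\Gamma)\cong\tau_{\le2}A,$$
compatibly with the maps from $\Gamma$. The first formula follows.

For the second, take $Z=T[-1]$ in (a). Then $\mathbf R\mathrm{Hom}_\Gamma(J,B)$ is the complex $\operatorname{Hom}(T_0,T)\to\operatorname{Hom}(T_1,T)$ in degrees 1 and 2. This map is injective because $\operatorname{Hom}(T[-1],T)=0$. Its cokernel is $H^2\mathbf R\mathrm{Hom}_\Gamma(J,\Gamma)=DB$.

(c) By (b), the fibre of $\mathbf R\mathrm{Hom}(J,\Gamma)\to\mathbf R\mathrm{Hom}(J,B)$ is $\Gamma$. Hence $J\otimes\mathbf R\mathrm{Hom}(J,\Gamma)\cong\mathbf R\mathrm{Hom}(J,J)\cong\Gamma$. The same argument in $\mathcal C^{\mathrm{op}}$ gives an inverse on the other side. ∎

Put $\Theta=(DB)^{-1}[2]$, so that $Y\Theta=\nu^{-1}Y[2]$. Like $J$, it lies in degrees $\le-1$.

**Lemma 6.** *Let $Y\in D(B)$ and $P,P'\in\operatorname{per}\Gamma$.*

(a) *There are triangles*
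$$Y\Theta[1]\to i^*i_*Y\to Y,\qquad PJ\to P\to i_*i^*P.$$
*Moreover $i^*(PJ)\cong(i^*P)\Theta$ and $(i_*Y)J\cong i_*(Y\Theta)$.*

(b) $\operatorname{Hom}(i_*Y,P[3])\cong D\operatorname{Hom}(i^*P,Y)$.

(c) *For $l\gg0$, the functor $q$ identifies $\operatorname{Hom}(PJ^l,P')$ with $\operatorname{Hom}_{\mathcal C}(qP,qP')$. In particular, $qP=0$ if $P$ has bounded cohomology.*

*Proof.* (a) Let $N$ be the fibre of the multiplication $B\otimes_\Gamma B\to B$, a complex of $B$-bimodules. After restricting the left action to $\Gamma$, the multiplication splits and $N\cong J\otimes_\Gamma B[1]$. Likewise $N\cong B\otimes_\Gamma J[1]$ after restricting the right action.

So $N$ is perfect as a right module. By Lemma 5(b), its dual $\mathbf R\mathrm{Hom}_B(N,B)$ has a single cohomology bimodule, namely $DB$ in degree 3. Hence $N\cong\Theta[1]$, and the assertions follow.

(b) Since $B$ is perfect over $\Gamma$, Lemma 5(b) gives $\mathbf R\mathrm{Hom}_\Gamma(B,P)\cong\nu i^*P[-3]$. Now use adjunction and Serre duality.

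(c) As $qB=0$, the map $PJ^l\to P$ becomes invertible under $q$. So $\operatorname{Hom}_{\mathcal C}(qP,qP')=\operatorname{Hom}_\Gamma(PJ^l,P'A)$. The cone of $P'\to P'A$ is bounded below, while $PJ^l$ lies in degrees $\le c-l$ for a constant $c$. This proves the first claim. The second follows by taking $P'=P$. ∎

## 5. Lifting tilting complexes

**Proposition 7.** *Let $X$ be a basic tilting complex over $B$ whose endomorphism algebra $E$ has Gorenstein dimension at most one. Then there is a silting object $M\in\operatorname{per}\Gamma$ with $i^*M\cong X$ and the following properties.*

(a) *The object $T'=qM$ is cluster-tilting, with endomorphism algebra $E$.*

(b) *The dg algebra $\Gamma'=\mathbf R\mathrm{End}(M)$ is the truncation $\tau_{\le 0}$ of the dg endomorphism algebra of $T'$.*

(c) *The equivalence $-\otimes_{\Gamma'}M$ carries the twist by $J'=\tau_{<0}\Gamma'$ to the twist by $J$.*

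*Proof.* Let $\mathcal V$ consist of the $Y\in\operatorname{per}B$ with $\operatorname{Hom}(X,Y[j])=0$ for $j>0$. The equivalence $\operatorname{per}B\simeq\operatorname{per}E$ commutes with Serre functors. Over $E$ we have $\nu^{-1}=\mathbf R\mathrm{Hom}(DE,-)$, and $DE$ has projective dimension at most one. Therefore
$$\mathcal V\,\Theta\subseteq\mathcal V[1].\tag{1}$$

*Step 1: construction of $M$.* We construct $M_l\in D(\Gamma)$ together with triangles
$$X\Theta^l[1]\to i^*M_l\to X .$$
Take $M_1=i_*X$, using Lemma 6(a). Given $M_l$, its triangle splits, since $\operatorname{Hom}(X,X\Theta^l[2])=0$ by (1). Choose a retraction $f\colon i^*M_l\to Y=X\Theta^l[1]$, and let $M_{l+1}$ be the fibre of the adjoint map $g\colon M_l\to i_*Y$.

The map $f$ is the composite of $i^*g$ and the counit $i^*i_*Y\to Y$. The fibre of $f$ is $X$, and the fibre of the counit is $Y\Theta[1]$. So the octahedral axiom gives the triangle for $l+1$, compatibly with the maps to $X$.

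Let $M=\operatorname{holim}M_l$. The fibre of $M_{l+1}\to M_l$ is $i_*(X\Theta^l)$, which lies in degrees $\le c-l$ for a constant $c$. Hence $M$ is bounded above, and the fibre of $M\to M_l$ lies in degrees $\le c-l+1$. Since $i^*$ preserves upper bounds on cohomology, the fibre of $i^*M\to X$ has the same bound for every $l$. Thus $i^*M\cong X$.

*Step 2: $M$ is perfect.* A bounded above dg module $L$ has the same top cohomology as $i^*L$. In particular, $i^*L=0$ implies $L=0$.

Suppose $i^*L$ is a bounded complex of finitely generated projectives with top term in degree $j$. The inclusion of that term lifts to a map $P[-j]\to L$ with $P\in\operatorname{add}\Gamma$. The image of its cone under $i^*$ is a shorter complex. By induction $L$ is perfect.

*Step 3: $M$ is silting.* Let $P$ be perfect with $i^*P\in\mathcal V$. The cone of $PJ^{l+1}\to PJ^l$ is $i_*((i^*P)\Theta^l)$. By adjunction and (1), applying $\mathbf R\mathrm{Hom}(M,-)$ to this cone gives a complex in degrees $\le-l$. Also $\mathbf R\mathrm{Hom}(M,PJ^l)$ lies in negative degrees for $l\gg0$. Hence $\mathbf R\mathrm{Hom}(M,PJ)$ lies in negative degrees, and
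$$\operatorname{Hom}(M,P[j])\cong\operatorname{Hom}(X,i^*P[j])\quad\text{for }j\ge0.\tag{2}$$
In particular, $\operatorname{End}(M)=E$ and $M$ has no positive self-extensions.

Now let $P$ be any perfect object. After a shift, $i^*P\in\operatorname{add}X*\dots*\operatorname{add}X[l]$. By (2), the map from the first factor lifts to a map $M_0\to P$ with $M_0\in\operatorname{add}M$. Passing to the cone and shifting reduces $l$. The process ends with an object killed by $i^*$, which is zero. So $M$ generates $\operatorname{per}\Gamma$.

*Step 4: the image in $\mathcal C$.* By Lemma 6(b) and (1), for $l\geq 0$ and $j\le2$ we have
$$\operatorname{Hom}(i_*(X\Theta^l),M[j])\cong D\operatorname{Hom}(X,X\Theta^l[3-j])=0 .$$
Thus $\operatorname{Hom}(M,M[j])\cong\operatorname{Hom}(MJ^l,M[j])$ for $j\le1$ and all $l$. By Lemma 6(c), $q$ is bijective on $\operatorname{Hom}(M,M[j])$ for $j\le1$.

This proves (b), and shows that $T'$ is rigid with endomorphism algebra $E$. Since $E$ and $B$ have the same number of simple modules, $T'$ is cluster-tilting.

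*Step 5: the twists.* The $\Gamma'$-bimodule $\mathbf R\mathrm{Hom}(M,MJ)$ is the fibre of $\Gamma'\to\mathbf R\mathrm{Hom}(X,X)=E$. This map is bijective on $H^0$, so the fibre is $J'$. This proves (c). ∎

*Proof of Theorem 1 and Corollary 2.* The condition in Theorem 1 is necessary by Section 3.1 and sufficient by Proposition 7(a). The corollary follows because the cluster-tilting objects of a cluster category are connected by mutations, which induce quiver mutations. ∎

*Proof of Theorem 3.* If $B$ and $B'$ are derived equivalent, Proposition 7 gives $F$, since $\Gamma'\cong\Gamma_{B'}$ by Section 3.1.

Conversely, let $F$ be given. Write $\Gamma'=\Gamma_{B'}$ and $J'=J_{B'}$, and put $M=F\Gamma'$ and $X=i^*M$. Then $X$ generates $\operatorname{per}B$. Applying $F^{-1}$ to $MJ\to M$ gives a map $\varepsilon\colon J'\to\Gamma'$ with cone $\mathbf R\mathrm{Hom}_B(X,X)$.

For degree reasons, $\varepsilon$ factors as an endomorphism $u$ of $J'$ followed by the inclusion $J'\to\Gamma'$. The cone of $u$ is perfect with bounded cohomology, so $u$ becomes invertible in the cluster category by Lemma 6(c).

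Since $J'$ is invertible, $u=z\otimes J'$ for some $z\in\operatorname{End}(\Gamma')=B'$. But $B'$ is also the endomorphism algebra of $\Gamma'$ in the cluster category, so $z$ is a unit. Hence the cone of $\varepsilon$ is $B'$. Thus $X$ is a tilting complex with endomorphism algebra $B'$. ∎

## 6. The braid of an algebra of type $D$

Let $n\ge6$. Let $\Lambda_n$ be the algebra with $n$ plain sectors, and $\Gamma_0$ its Ginzburg algebra. Number the sectors from left to right, and let $S_j$ be the simple at the radius between sectors $j$ and $j+1$. The quiver is the cycle with arrows $j+1\to j$, and the paths of length $n-1$ are zero.

Put $w_j=w_{S_j}$. For a silting object $M\in\operatorname{per}\Gamma_0$, let $\mathsf J_M$ be the canonical twist of $\mathbf R\mathrm{End}(M)$, transported to $\operatorname{per}\Gamma_0$.

### 6.1. The twist under mutation

**Lemma 8.** *Let $B=\operatorname{End}(M)$, and let $M'$ be the left mutation of $M$ at a simple $S$. Suppose that $\operatorname{Hom}(S,B)\ne0$ and that $S$ is not a quotient of its injective hull. Put*
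$$F=\begin{cases}\mathsf J_M&\text{if }\operatorname{Hom}(DB,S)=0,\\ \mathsf J_Mw_S^{-1}&\text{otherwise.}\end{cases}$$
*Then $\mathsf J_{M'}$ and $F$ act in the same way on $G$ by conjugation.*

*Proof.* Let $\mathcal U$ and $\mathcal U'$ be the aisles of $M$ and $M'$, and let $\mathcal H$ be the heart of $M$. Put $\Phi=\mathsf J_M[-1]$. By Lemma 5(a),
$$\mathcal U[1]\subseteq\Phi\,\mathcal U\subseteq\mathcal U.$$
So $\Phi\mathcal H$ and $\Phi^{-1}\mathcal H$ are tilts of $\mathcal H$ at torsion pairs, and each of their simple objects has cohomology in one degree only.

By Lemma 6(a), $\Phi S=\nu^{-1}S[1]$ and $\Phi^{-1}S=\nu S[-1]$. Since $H^0(\nu S)=D\operatorname{Hom}(S,B)\ne0$, we get $\Phi^{-1}S\in\mathcal H[-1]$. Hence $\operatorname{Hom}(\Phi\,\mathcal U,S)=0$, that is, $\Phi\,\mathcal U\subseteq\mathcal U'$.

We claim that
$$\mathcal U'[1]\subseteq F\mathcal U'[-1]\subseteq\mathcal U'.\tag{3}$$

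Suppose $\operatorname{Hom}(DB,S)=0$. Then $\Phi S\in\mathcal H$, so $\operatorname{Hom}(\Phi^{-1}\mathcal U[1],S)=0$. Hence $\mathcal U[1]\subseteq\Phi\,\mathcal U'$, which gives (3).

Otherwise $\Phi S=L[1]$ with $L=\operatorname{Hom}(DB,S)$. By Section 3.2, $F\mathcal U'[-1]$ is the extension closure of $\Phi\,\mathcal U$ and $L$. The hypothesis on the injective hull says that $S$ is not a composition factor of $L$. So $L\in\mathcal U'$, and (3) follows again.

By (3), $FP[-1]$ is two-term with respect to $M'$ for each summand $P$ of $M'$. Also $qFP\cong qP$. Lemma 5(a) now gives $FP\cong\mathsf J_{M'}P$. So the two functors agree on the simples of the new heart, and the twists in these simples generate $G$. ∎

**Lemma 9.** *Let $S$ be the simple at a radius of an algebra $B$ of type IV.*

(a) *$\operatorname{Hom}(S,B)\ne0$ if and only if the first sector to its left is spiked or the second is plain.*

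(b) *$\operatorname{Hom}(DB,S)\ne0$ if and only if the first sector to its right is spiked or the second is plain.*

(c) *$S$ is not a quotient of its injective hull.*

*Proof.* Each sector has a *central* arrow from its right radius to its left radius. The relations of $B$ say the following (see [BHL2]).

- No nonzero path contains both a central arrow and an arrow at a spike.
- Central paths of length at most $m-2$ are nonzero.
- A central path of length $m-1$ is nonzero exactly when the omitted sector is spiked.
- All nontrivial cycles are zero.

The last property gives (c). If the first sector to the left is spiked, the central path of length $m-1$ ending at our radius is nonzero and maximal. If that sector is plain, all nonzero paths ending at the radius are central. One of them is then maximal exactly when the path of length $m-2$ cannot be extended, that is, when the second sector is plain. This proves (a), and (b) is dual. ∎

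### 6.2. From twists to braids

Mutate $\Gamma_0$ to the left at $S_{n-1},S_{n-2},\dots,S_2$ in turn. The resulting heart has quiver $D_n$. Its simples are the chain $S_2[1],\dots,S_{n-1}[1]$ and the two objects $S_1$ and $w_2\cdots w_{n-1}(S_n)$, both joined to $S_2[1]$.

Sending the twists in the last two objects to $\sigma_1$, and $w_j$ to $\sigma_j$ for $2\le j<n$, defines a surjection $\pi\colon G\to\mathrm{Br}_n$. We have $\pi(w_n)=\rho^{-1}\sigma_1\rho=\sigma_n$, so $\pi(w_j)=\sigma_j$ for all $j\in\mathbb Z/n$.

Say that an autoequivalence $F$ *has braid* $\delta$ if it normalizes $G$ and $\pi(FgF^{-1})=\delta\pi(g)\delta^{-1}$ for all $g\in G$. This determines $\delta$ modulo the centre of $\mathrm{Br}_n$.

**Lemma 10.** *Every derived Morita autoequivalence of $\operatorname{per}\Gamma_0$ has a braid.*

*Proof.* The image of $F\Gamma_0$ in the cluster category has an $n$-cycle as its quiver. There are two such cluster-tilting objects, given by the two taggings of the same triangulation, and the shift exchanges them.

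After composing with a shift and an element of $G$, we may therefore assume that $F\Gamma_0\cong\Gamma_0$. Then $F$ rotates the simples $S_j$, and its braid is a power of $\rho$. ∎

### 6.3. A family of algebras

Fix integers $d_i\ge3$ and $s_i,t_i\ge0$ for $1\le i\le r$, and put
$$d=\sum d_i,\qquad t=\sum t_i,\qquad p_i=1+s_i+t_i,\qquad n=d+\sum(1+s_i+2t_i).$$
Assume $d\ge6$. Among the sectors of $\Lambda_n$, mark consecutive intervals $I_1,\dots,I_r$, where $I_i$ has $2+s_i+2t_i$ sectors and is followed by $d_i-1$ unmarked ones.

We merge each $I_i$ into one spiked sector by left mutations at radii, working from right to left. First mutate at the radius between its last two sectors. If $u$ is the leftmost sector merged so far, there are then two moves.

- **(T)** Mutate at $S_{u-1}$. This adds an arrow to the attached quiver.
- **(H)** Mutate at $S_{u-2}$, and then at the radius between the two adjacent spiked sectors, whose simple is $w_{u-2}(S_{u-1})$. This adds a 3-cycle. We call $u$ a *hole* and $u-1$ its *companion*.

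Apply (T) $s_i$ times and (H) $t_i$ times. The result is a silting object $M$ whose algebra $B(d_i,s_i,t_i)$ has type IV with triples $(d_i,s_i,t_i)$.

Let $\Pi_i$ be $I_i$ without its companions, so that $|\Pi_i|=p_i+1$. Let $R_i\in\mathrm{Br}_n$ rotate the polygon $\Pi_i$ by one step.

**Proposition 11.** *The twist $\mathsf J_M$ has braid $\delta=\rho^2R_1^{-1}\cdots R_r^{-1}$.*

*Proof.* Over $\Lambda_n$, the projective cover of $S_j$ has socle $S_{j+2}$. So $\nu^{-1}S_j=S_{j+2}$, and the canonical twist of $\Gamma_0$ has braid $\rho^2$.

By Lemma 9, Lemma 8 applies to each of our mutations. The first mutation in (H) falls under its first case, and all the others under its second case.

The first mutation in $I_i$ thus multiplies the braid on the right by the inverse half twist of the last two points. A move (T) multiplies it by $a_{u-1,u}^{-1}$, and a move (H) by $a_{u-2,u}^{-1}$. By Section 3.3, these factors combine to $R_i^{-1}$. ∎

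## 7. Classification in type $D$

### 7.1. A closed 3-braid

Close $\delta$ in a solid torus $\mathbb D\times S^1\subset S^3$, and call the coordinate on $S^1$ *time*. Let $K$ be the braid axis and $Z=\{0\}\times S^1$. Let $L$ be the oriented link consisting of $K$ and the closure of $\delta$.

The holes are the fixed points of the permutation of $\delta$. Their components are therefore exactly those having linking number one with $K$.

**Lemma 12.** *The hole components form an unlink. For $N\ge0$, twisting $N$ times along each of them and deleting them turns $L$ into the closure of the 3-braid*
$$\beta_N=\prod_{i=1}^r\sigma_1^{2(p_i+Nt_i)}\Delta^{d_i},\qquad \Delta=\sigma_1\sigma_2\sigma_1 .$$

*Proof.* Place the points so that each $I_i$ occupies a very short arc. Call the first point of each $I_i$ and all unmarked points *stations*. There are $d$ stations. The other points of $I_i$ form a *cluster* just after its station, consisting of $t_i$ holes and $p_i$ further points.

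From the formula for $\delta$, its strands behave as follows in the angular projection.

- The strand starting at the station of $I_i$ passes the whole cluster on the inside and ends two stations later.
- Each hole returns to itself, and the strand starting at its companion passes it on the outside.
- There are no other crossings. The strand starting one station before $I_i$ ends at the first point of the cluster. Successive strands visit the $p_i$ points that are not holes, and the last of them ends at the next station.
- All remaining strands advance by two stations.

So we may keep each hole stationary at radius 2. Near a cluster, we put the fast strand that passes it at radius 1, and the slow strands that visit it at radius 3. We may also let all strands except the holes move with increasing angle. This changes $\delta$ only by an isotopy: strands in one layer do not cross, so their angles can be interpolated linearly.

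The moving strands close up to curves that wind twice around $Z$ in total. We call their two branches *lanes*.

Now fibre $S^3\setminus Z$ by the angle in $\mathbb D$. Each page is a disc with time as its polar angle. It meets $K$ at its centre, and a larger radius in $\mathbb D$ means a point closer to that centre. The two lanes and $K$ thus form a closed 3-braid with axis $Z$.

At each station, one lane is at time $0$ and the other at time $1/2$. Passing to the next station turns both through half a turn around $K$, which contributes $\Delta$. Across the cluster of $I_i$, the fast lane stays near time $0$, while the slow lane, which is closer to $K$, makes $p_i$ full turns around $K$ in the same direction. This contributes $\sigma_1^{2p_i}$.

Finally, each hole lies in its own page. There it bounds a disc meeting only $K$ and the slow lane, once each. So the holes form an unlink, and twisting $N$ times along one of them inserts $\sigma_1^{2N}$ in its cluster. ∎

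Call the data $(d_i,s_i,t_i)$ *odd* if all $d_i$ are odd, and *even* if $r=1$ and $d_1$ is even.

**Proposition 13.** *Suppose that two algebras $B(d_i,s_i,t_i)$, each with odd or even data, have the same $n$, $d\geq 6$ and $t$, and are derived equivalent. Then both are odd or both are even, and their sequences $(s_i,t_i)$ agree up to rotation.*

*Proof.* By Theorem 3, their twists are conjugate by an autoequivalence of $\operatorname{per}\Gamma_0$. By Lemma 10, their braids $\delta$ and $\delta'$ are conjugate modulo the centre. Both have exponent sum
$$2(n-1)-\sum p_i=n+d+t-2,$$
so they are conjugate.

The links $L$ and $L'$ are therefore isotopic, preserving $K$ and the set of hole components. Twisting along the holes is a Dehn surgery, so it depends only on this isotopy class. By Lemma 12, the closures of $\beta_N$ and $\beta'_N$ are the same oriented link.

We next exclude the exceptions in the Birman–Menasco theorem. The group $\mathrm{Br}_3$ acts on the universal cover $\mathbb R$ of the real projective line. Here $\Delta^2$ is translation by 1, while $\sigma_1$ and $\sigma_2$ move points weakly to the right, with fixed sets $\mathbb Z$ and $\mathbb Z+\frac12$.

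For $j\in\mathbb Z$, any power of $\sigma_1$ preserves $(-\infty,j]$, and any power of $\sigma_2$ maps it into $(-\infty,j+1]$. So an exceptional braid has translation number at most 2. But $\beta_N$ has translation number at least $d/2\ge3$. Hence $\beta_N$ and $\beta'_N$ are conjugate.

Pass to $\mathrm{Br}_3/\langle\Delta^2\rangle=\langle x,y\mid x^2=y^3=1\rangle$, where $x=\Delta$, $y=\sigma_1\sigma_2$ and $\sigma_1=y^{-1}x$. Put $e_i=p_i+Nt_i$. For even data, $\beta_N$ becomes $(y^{-1}x)^{2e_1}$. For odd data, it is conjugate to
$$\prod_{i=1}^r yx\,(y^{-1}x)^{2e_i-2}.$$

These words are cyclically reduced, and conjugate cyclically reduced words in a free product are rotations of each other. So the conjugacy class determines the parity of the data and the cyclic sequence $(e_i)$. Choosing $N>n$, we recover $p_i$ and $t_i$ from $e_i$, and hence $s_i$. ∎

### 7.2. Proof of Theorem 4

We use the singularity categories computed in [CGL]. In types I and II, the singularity category is a product of copies of $\underline{\operatorname{mod}}\,\Lambda_3$. In types III and IV it is
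$$\underline{\operatorname{mod}}\,\Lambda_d\times(\underline{\operatorname{mod}}\,\Lambda_3)^t,$$
where $t$ counts the 3-cycles of the attached quivers. In type III we have $d=4$. In type IV, $d$ is $m$ plus the number of radii between two spiked sectors.

Thus $d=n$ for (d1), $d=2b$ for (d2) and $d=3r+2b$ for (d3). For $B(d_i,s_i,t_i)$, the numbers $d$ and $t$ are those of Section 6.3. If $d\ge4$, both are derived invariants.

By [BHL2], it remains to separate a form of class (d3) from all other forms. Such a form has $d\neq4$ and
$$e:=n-d-2t=\sum(1+s_i)\geq 1.$$

*The case $d\ge6$.* Fix $n$, $d$ and $t$ with $e\ge1$. The standard forms with these invariants are those of class (d3) and, if $d$ is even, one form of class (d2).

To each form of class (d3) attach the algebra $B(d_i,s_i,t_i)$ with $d_1=3+2b$ and $d_i=3$ for $i>1$, choosing one rotation of its sequence. To the form of class (d2) attach $B(d,e-1,t)$.

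By Proposition 13, these algebras are pairwise inequivalent. Each is derived equivalent to a standard form with invariants $n,d,t$, and there are as many algebras as forms. Hence the forms are pairwise inequivalent.

*The case $d=5$.* Here $r=b=1$, and $n$ and $t$ determine the form.

*The case $d=3$.* Here $r=1$ and $b=0$. The only other form that can have the same $n$ and the same singularity category is of class (b). We compare the symmetrized Euler forms $\chi$ on $K_0(\operatorname{per}B)$, in the basis of indecomposable projectives.

In type II there are two radii $a,a'$ at the same boundary point. The nonzero paths run through the fans of arcs at the boundary points, with no path between $a$ and $a'$. Hence
$$\chi(v,v)=(v_a-v_{a'})^2+\sum_{\text{boundary points }z}\Big(\sum_{\text{arcs }\gamma\text{ at }z}v_\gamma\Big)^2\ \ge 0 .$$

For the form of class (d3), let $u,u'$ be the radii of the spiked sector. There are nonzero paths between them in both directions, so $v=[P_u]-[P_{u'}]$ is isotropic. Since $n>4$, the spike has a neighbour $\gamma$ in the attached quiver. It is joined by a nonzero path to exactly one of $u$ and $u'$, so $\chi(v,[P_\gamma])=\pm1$. Hence $\chi$ is indefinite, and the two algebras are not derived equivalent. ∎

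## 8. Example

Let $n=15$, the first rank not covered by [BHL2]. Take three spiked sectors at mutual distance 3, with linear quivers of $0$, $1$ and $2$ arrows attached in this order. The braid of this algebra $B$ is
$$\delta=\rho^2\,\sigma_1^{-1}(\sigma_5\sigma_6)^{-1}(\sigma_{10}\sigma_{11}\sigma_{12})^{-1},$$
and its 3-braid is
$$\beta_0=\sigma_1^2\Delta^3\sigma_1^4\Delta^3\sigma_1^6\Delta^3 .$$

In the opposite algebra the three sectors occur in the reverse order. The attached quivers also change orientation, but reflections at their sinks and sources undo this and are derived equivalences. The cyclic sequences $(e_i)$ are thus $(1,2,3)$ and $(1,3,2)$. These are not rotations of each other, so $B$ is not derived equivalent to $B^{\mathrm{op}}$, although the two algebras have the same cluster category and the same Coxeter polynomial.
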